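\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\mbgp}{\overline{\mathcal M}_{g,P}}
\newcommand{\cbgp}{\overline{\mathcal C}_{g,P}}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\J}{\overline{\mathcal J}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathsf D}
\newcommand{\s}{\mathsf s}
\newcommand{\dd}{\mathbf d}
\newcommand{\ee}{\mathrm e}
\newcommand{\bch}{\mathbf{ch}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\mult}{mult}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
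\newtheorem{remark}[lemma]{Remark}
\newtheorem*{conventions*}{Conventions}

\title[A Pixton-type formula for Brill--Noether pullbacks]{A Pixton-type formula for pullbacks of universal Brill--Noether classes via rational Abel--Jacobi sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On any fine compactified universal Jacobian, we compute the pullback along any rational Abel--Jacobi section of every characteristic class of the derived pushforward of the tautological sheaf. The answer is a sum over stable graphs, spanning trees and weightings modulo $N$, evaluated at $N=0$. It gives the pullbacks of the universal Brill--Noether classes of every rank on the whole moduli stack of stable marked curves. It also shows that they are the values of a single polynomial in the section and in the stability condition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
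\tableofcontents

\section{Introduction}

Fix $g\geq 1$ and a finite set $P$ of markings with a distinguished element $1$. On the universal curve $\pi\colon\cbgp\to\mbgp$ consider the divisor
\[
\D=\ell\widetilde K+\sum_{p\in P}d_p\sigma_p,\qquad \ell,d_p\in\Z,
\]
where $\widetilde K=c_1(\omega_\pi)$ and the $\sigma_p$ are the sections. Let $d$ be its relative degree. Let $\J$ be a \emph{fine compactified universal Jacobian} of degree $d$, that is, a nonempty open substack of the moduli stack of simple torsion free sheaves of rank $1$ and degree $d$ that is proper over $\mbgp$. The stacks $\J_{g,P}(\phi)$ of \cite{KP}, with $\phi$ nondegenerate, are examples, but there are others \cite{PT}.

The divisor $\D$ defines a rational \emph{Abel--Jacobi section} $\s\colon\mbgp\dashrightarrow\J$. One pulls back a class along $\s$ by intersecting it with the closure of the image and pushing forward. Let $\mathscr L$ be the tautological sheaf on the universal curve $\widetilde\pi$ over $\J$, normalised to agree with $\mathscr O(\D)$ along $\sigma_1$. For a polynomial $\Phi\in\Q[\ch_1,\ch_2,\ldots]$ we study the class
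\[
\s^*\Phi:=\s^*\Phi\bigl(\ch(R^\bullet\widetilde\pi_*\mathscr L)\bigr)\in A^\bullet(\mbgp).
\]

Pagani, Ricolfi and van Zelm \cite[Theorem~1]{PRvZ} expressed this class in decorated boundary strata classes when $\s$ is a morphism. We remove that hypothesis. Without it $\s^*$ is not multiplicative, so it is no longer enough to treat linear $\Phi$.

The statement needs some notation. Let $\Gamma$ be a stable graph with vertex set $V$, edge set $E$ and first Betti number $b$, and let $v_1$ be the vertex with the marking $1$. An edge is a pair $e=\{h,\bar h\}$ of half-edges, attached to $v(h)$ and $v(\bar h)$. In each edge we declare one half-edge to be \emph{positive}. We regard $\psi_p$, $\psi_h$ and $\kappa_{t,v}$ (for $t\geq1$) as independent variables, and we set
\[
x_e=-\psi_h-\psi_{\bar h},\qquad \eta_h=\tfrac12(\psi_h-\psi_{\bar h}),\qquad \kappa_{0,v}=2g_v-2+n_v,
\]
where $n_v$ counts the legs and half-edges at $v$. For a function $w$ on half-edges put $\partial w(v)=\sum_{v(h)=v}w_h$. A \emph{flow} is a function $k$ on half-edges with $k_{\bar h}=-k_h$, and $k_e$ denotes its value on the positive half-edge of $e$.

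A \emph{corner} $(T,O)$ consists of a spanning tree $T$ and a set $O$ made of one half-edge $h_e$ from each edge $e\notin T$. A corner and a flow determine linear forms $\alpha_v$ and $\lambda_h$ in the $x_e$ by
\begin{equation}\label{eq:alpha}
\alpha_{v_1}=0,\qquad \lambda_h=k_hx_e+\alpha_{v(h)}-\alpha_{v(\bar h)}\ \text{ for }h\in e,\qquad \lambda_h=0\ \text{ on }T.
\end{equation}
With $B_t(z)$ the Bernoulli polynomials, define the series
\begin{multline}\label{eq:ch}
\bch^{T,O}(k)=\sum_{v\in V}\sum_{t\geq0}\frac{\ee^{\alpha_v}}{(t+1)!}\Bigl(B_{t+1}(\ell)\kappa_{t,v}-\sum_{p\text{ at }v}B_{t+1}(\ell-d_p)\psi_p^t-\sum_{v(h)=v}B_{t+1}(-k_h)\psi_h^t\Bigr)\\
-\sum_{e\in E}\exp\bigl(\alpha_{v(h_e)}-k_{h_e}\psi_{h_e}\bigr).
\end{multline}
For $e\in T$ either half-edge may be taken as $h_e$, by \eqref{eq:alpha}.

The compactification enters as follows. Over a curve with dual graph $\Gamma$, the sheaves of $\J$ that are singular at all nodes outside $T$ have one and the same multidegree $\dd_T\in\Z^V$ on the normalisation. It is given by \eqref{eq:dT} below. Put $\dd_{T,O}=\dd_T+\partial 1_O$, and let $\D_\Gamma\in\Z^V$ be the multidegree of $\D$. A \emph{weighting modulo $N$} of the corner is an integer flow $k$ such that
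\[
1\leq k_e\leq N\ \text{ for all }e,\qquad \D_\Gamma+\partial k=\dd_{T,O}+Nm\ \text{ for some }m\in\Z^V.
\]
To it we attach the linear form
\[
\Lambda=\sum_{v\in V}m_v\alpha_v+\sum_{h\in O,\ k_h=-N}\lambda_h.
\]

\begin{thm}\label{thm:main}
Let $\D$, $\J$ and $\Phi$ be arbitrary. The sum over all corners of $\Gamma$ and all their weightings modulo $N$
\[
F_\Gamma(N)=\sum_{(T,O)}\sum_k\frac{\Lambda^b}{b!\,\prod_{h\in O}\lambda_h}\;\Phi\bigl(\bch^{T,O}(k)\bigr)
\]
is a polynomial in the variables $\psi$ and $\kappa$, and for large $N$ it is polynomial in $N$. If $F_\Gamma(0)$ denotes its constant term in $N$, then
\[
\s^*\Phi=\sum_\Gamma\frac{1}{|\Aut\Gamma|}\,\xi_{\Gamma*}\left[\frac{F_\Gamma(0)}{\prod_{e\in E}x_e}\right]_+\in A^\bullet(\mbgp).
\]
Here $\xi_\Gamma$ is the clutching morphism, and $[\ \ ]_+$ means that one substitutes $\psi_h=\eta_h-x_e/2$ and discards the monomials containing a negative power of some $x_e$.
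\end{thm}

The formula of \cite{PRvZ} for $\ch_t$ is a polynomial of degree $t+1$ in the coefficients of the divisor. This survives in general, and one polynomial serves for all compactifications. A \emph{vine graph} $\mathsf V$ is a stable graph with two vertices and no loops. Let $a_{\mathsf V}(\J)$ be the least degree at $v_1$ of a line bundle of $\J$ on a curve with dual graph $\mathsf V$.

\begin{thm}\label{thm:poly}
Give $\ch_t$ weight $t+1$, and suppose that $\Phi$ has weight at most $W$. There is a polynomial $Q_\Phi$ of degree at most $W$ in the variables $\ell,d_p,a_{\mathsf V}$, with coefficients in the tautological ring and depending only on $g$, $P$ and $\Phi$, such that
\[
\s^*\Phi=Q_\Phi\bigl(\ell,d_p,a_{\mathsf V}(\J)\bigr)
\]
for every $\D$ and every fine compactified universal Jacobian $\J$ of the same degree.
\end{thm}

The application we have in mind is to the universal Brill--Noether classes $\mathsf w^r_d$, which are polynomials in the $\ch_t$. Their pullbacks were computed in \cite{PRvZ} on the open locus where $\s$ is regular, by extending the calculations of Mumford \cite{Mum} and Chiodo \cite{Chi}. Molcho \cite{Mol} proved that they are tautological on $\mbgp$ for every nondegenerate $\phi$, and left open the problem of finding a formula. Abreu and Pagani \cite{AP} computed the change of $\mathsf w^0_d$ across one wall of the stability space. Chiodo and Holmes \cite{CH} extended the Chern character formula to arbitrary line bundles, and their roots, on families of prestable curves. Their formula applies on a resolution of $\s$, from which products must still be pushed down. Corollary~\ref{cor:BN} gives the class on $\mbgp$ for all $r$, $d$ and $\J$, by a formula in which no resolution and no sequence of walls appears.

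Theorem~\ref{thm:main} has the shape of Pixton's formula for the double ramification cycle \cite{JPPZ}. The polynomiality of that cycle is due to Pixton and Zagier \cite{Pix} and to Spelier \cite{Spe}. For a fixed small $\phi$ of degree $0$, polynomiality of $\s^*\Phi$ in $\ell$ and $d_p$ also follows from the formula of Bae, Molcho and Pixton for the closure of the section \cite{BMP}.

The proof is in Section~\ref{sec:proof}. We apply Grothendieck--Riemann--Roch on a resolution of $\s$ and push down by Brion's formula. The result is a sum over the cones of a fan that grows with $\D$. The main step is to rewrite it as a sum of polynomials over orthants of flows, which can then be compared with a sum over weightings modulo $N$.

\begin{conventions*}
The ground field is $\mathbb C$, and Chow rings have rational coefficients. Contractions of graphs include isomorphisms. We write $K=\widetilde K+\sum_p\sigma_p$ and $\kappa_t=\pi_*K^{t+1}$.
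\end{conventions*}

\section{Tautological classes}\label{sec:taut}

We need piecewise polynomials with tautological coefficients. This is a variant of the calculus of \cite{MPS} and \cite{PRSS}, and we prove the two properties that we use.

\subsection{Systems of polynomials}

Let $\mathcal S_\Gamma$ be the polynomial ring in the $\psi_p$, the $\kappa_{t,v}$ and the $\eta_h=-\eta_{\bar h}$. The polynomial ring of the introduction is then $\mathcal S_\Gamma[x_e:e\in E]$. A contraction $\Gamma'\to\Gamma$ induces a map $\mathcal S_\Gamma\to\mathcal S_{\Gamma'}$, sending $\kappa_{t,v}$ to $\sum_{v'\mapsto v}\kappa_{t,v'}$. It is compatible with pullback along $\M_{\Gamma'}\to\M_\Gamma$.

We also view the $x_e$ as edge lengths. A \emph{subdivision} $\Sigma$ is a collection of finite rational fans $\Sigma_\Gamma$ with support $\R^E_{\geq0}$, compatible with contractions. It defines a modification $q\colon X\to\mbgp$. After refining $\Sigma$ we may, and always do, assume that $q$ is an iterated blowup along smooth strata (see \cite{MPS,HMPPS}).

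A \emph{cone} of $\Sigma$ is a graph $\Gamma$ with a cone $\tau\in\Sigma_\Gamma$ that meets $\R^E_{>0}$. A \emph{face map} $\tau\to\tau'$ is a contraction $\Gamma'\to\Gamma$ identifying $\tau$ with a face of $\tau'$. Let $X_\tau$ be the smooth stack of points of $X$ together with a face map from $\tau$ to the cone of the point. It has a finite unramified map $j_\tau\colon X_\tau\to X$ and a map $q_\tau\colon X_\tau\to\M_\Gamma$. For the trivial subdivision, $j_\tau=\xi_\Gamma$.

Let $x_\rho$ be the coordinates on $\tau$ dual to the primitive generators of its rays $\rho$, and put $x_\tau=\prod_\rho x_\rho$. An element of $\mathcal S_\Gamma[x_\rho:\rho\subset\tau]$ gives a class on $X_\tau$: pull back the coefficients by $q_\tau$, and send the $x_\rho$ to the first Chern classes of the summands of the normal bundle of $j_\tau$.

\begin{definition}
A \emph{system on the star of $\tau$} assigns to each face map $\tau\to\tau'$ an element $f_{\tau'}\in\mathcal S_{\Gamma'}[x_\rho:\rho\subset\tau']$, compatibly with restriction along face maps. Its class is
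\[
\Psi_\tau(f)=\sum_{\tau\to\tau'}\frac1{|\Aut(\tau\to\tau')|}\,(X_{\tau'}\to X_\tau)_*\left[\frac{x_\tau f_{\tau'}}{x_{\tau'}}\right]_+\in A^\bullet(X_\tau).
\]
The sum is over isomorphism classes, and $[\ \ ]_+$ discards negative powers of the $x_\rho$. For $\tau=0$ we speak simply of a \emph{system} and write $\Psi$. A system $f$ on the star of $\tau$ gives a system $\tau_*f$, whose value on $\tau'$ is the sum of $x_\tau f_{\tau'}$ over all face maps $\tau\to\tau'$.
\end{definition}

The class of a piecewise linear function is the first Chern class of its associated line bundle. In particular $\Psi_\tau(x_e)=-\psi_h-\psi_{\bar h}$ for each edge $e$ of $\Gamma$.

\begin{lemma}\label{lem:ring}
The map $\Psi_\tau$ is a homomorphism of $\mathcal S_\Gamma$-algebras, and $j_{\tau*}\Psi_\tau(f)=\Psi(\tau_*f)$. Every system is a sum of systems $\tau_*(c\mu)$, with $c\in\mathcal S_\Gamma$ and $\mu$ a monomial in the coordinates of $\tau$.
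\end{lemma}

\begin{proof}
Sort the monomials of $f_{\tau'}$ by the smallest face $\tau_1\supseteq\tau$ that contains their variables $x_\rho$. By compatibility, those attached to $\tau_1$ add up to $x_{\tau_1}x_\tau^{-1}[x_\tau f_{\tau_1}/x_{\tau_1}]_+$. For $\tau=0$ this gives the last assertion. The second assertion is a regrouping of the sum defining $\Psi$.

As in \cite[Appendix]{GP}, the stack $X_{\tau_1}\times_{X_\tau}X_{\tau_2}$ is the disjoint union of the $X_{\tau'}$, over the cones $\tau'$ with face maps from $\tau_1$ and $\tau_2$ that agree on $\tau$ and together cover all rays. The excess class is the product of the $x_\rho$ over the rays common to $\tau_1$ and $\tau_2$ and not in $\tau$. So the contribution of $\tau'$ to $\Psi_\tau(f)\Psi_\tau(f')$ collects the products of a monomial of $f_{\tau'}$ and a monomial of $f'_{\tau'}$ that together involve every ray outside $\tau$. This is also its contribution to $\Psi_\tau(ff')$.
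\end{proof}

\subsection{Push-forward along blowups}

For a pointed rational cone $\tau\subset\R^E$ of full dimension, let $\mult(\tau)$ be the rational function $\int_{\tau^\vee}\ee^{-y\cdot x}dy$ of $x$. Set $\mult(\tau)=0$ if $\tau$ has smaller dimension. This function is additive under dissections of $\tau$, and also under dissections of $\tau^\vee$ (see \cite{Bar}). If $\tau$ is cut out by $|E|$ independent inequalities $l_i\geq0$, then $\mult(\tau)=|\det(l_i)|/\prod_il_i$.

\begin{lemma}\label{lem:brion}
For a system $f$ on $\Sigma$ we have
\[
q_*\Psi(f)=\sum_\Gamma\frac1{|\Aut\Gamma|}\xi_{\Gamma*}\left[\frac{(q_*f)_\Gamma}{\prod_ex_e}\right]_+,\qquad (q_*f)_\Gamma:=\prod_{e\in E}x_e\sum_\tau\mult(\tau)f_\tau .
\]
Here $\tau$ runs over any dissection of $\R^E_{\geq0}$ into rational cones on which $f$ is polynomial.
\end{lemma}

\begin{proof}
By additivity we may use the maximal cones of $\Sigma_\Gamma$. By Lemma~\ref{lem:ring} we may take $f=\tau_*(c\mu)$. Let $\Gamma$ be the graph of $\tau$. For a contraction $\Gamma'\to\Gamma$, where $\Gamma'$ has edge set $E'$, put
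\[
G_{\Gamma'}=\prod_{e\in E'\setminus E}x_e\sum_{\tau'\supseteq\tau}\frac{x_\tau\mu}{x_{\tau'}},
\]
summing over maximal cones of $\Sigma_{\Gamma'}$. By the localisation formula \cite{Bri}, this is the equivariant pushforward of $\mu$ from the toric stratum of $\tau$ in the toric variety of $\Sigma_{\Gamma'}$ to $\mathbb A^{E'\setminus E}$. So it is a polynomial. Restricting to the open sets where a coordinate of $\mathbb A^{E'\setminus E}$ is invertible shows that $G$ is a system on the star of $\Gamma$ in the trivial subdivision. Moreover $q_*f=\Gamma_*(cG)$. By Lemma~\ref{lem:ring} and the projection formula, it remains to prove
\begin{equation}\label{eq:artin}
q_{\tau*}\mu=\Psi_\Gamma(G)\in A^\bullet(\M_\Gamma).
\end{equation}

The stack $\mbgp$ is smooth over the Artin fan of the moduli stack of tropical curves \cite{CCUW}. The map $q$, all strata and their normal bundles are pulled back from that Artin fan. By flat base change it suffices to prove \eqref{eq:artin} on the smooth stack $\mathcal A_\Gamma$ from which $\M_\Gamma$ is pulled back. This stack has finitely many strata, each the classifying stack of a finite extension of a torus $\mathbb G_m^{E'}$. The Euler classes of their normal bundles are not zero divisors. By excision, a class on $\mathcal A_\Gamma$ is therefore determined by its restrictions to the stacks $B\mathbb G_m^{E'}$. There both sides of \eqref{eq:artin} equal $G_{\Gamma'}$.
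\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Stable slopes}

The \emph{type} of a sheaf on a curve with dual graph $\Gamma$ is the pair $(S,\dd)$, where $S\subset E$ is the set of nodes at which it is singular and $\dd$ is its multidegree on the normalisation, modulo torsion. We use the following results of Pagani and Tommasi \cite[Theorem~1.1 and its extension to families]{PT}. Membership of $\J$ depends only on the type, and we call the types that occur \emph{stable}. There are finitely many, and:
\begin{enumerate}
\item[(S1)] For a stable type, $\Gamma\setminus S$ is connected. For each spanning tree $T$ there is exactly one stable type of the form $(E\setminus T,\dd_T)$.
\item[(S2)] A type stays stable if one removes an edge from $S$ and adds $1$ to $\dd$ at either endpoint.
\item[(S3)] A type stays stable under a contraction, where the new degree at a vertex is the sum of the degrees over its preimage plus the number of edges of $S$ contracted to it.
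\end{enumerate}
On a vine graph, $\dd_T(v_1)=a_{\mathsf V}$ for every $T$. In general, let $e\in T$ and let $V'\ni v_1$ be the vertex set of a component of $T\setminus e$. Contracting all edges that do not join $V'$ to its complement gives a vine graph $\mathsf V$. By (S3),
\begin{equation}\label{eq:dT}
\sum_{v\in V'}\dd_T(v)=a_{\mathsf V}-\#\{\text{edges outside $T$ with both ends in }V'\},\qquad \sum_{v\in V}\dd_T(v)=d-b.
\end{equation}
These equations determine $\dd_T$ as an integral affine function of $d$ and the $a_{\mathsf V}$.

A \emph{slope function} is an integer function $w$ on half-edges with $w_h+w_{\bar h}\in\{0,-1\}$. Let $S$ be the set of edges where this sum is $-1$. We call $w$ \emph{stable} if $(S,\D_\Gamma+\partial w)$ is stable. Let $H=H^1(\Gamma,\R)$, and let $[e]\in H$ be the class of the edge $e$, oriented away from its positive half-edge $h$. For stable $w$, let $C_w\subset\R^E\times H$ be the cone spanned by the vectors
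\[
(e,j[e]),\qquad e\in E,\quad j\in\{w_h,-w_{\bar h}\}.
\]
They are part of a lattice basis, because $\Gamma\setminus S$ is connected. Let $z_{e,j}$ be the dual coordinates. A point $(x,u)$ of $C_w$ describes a metric $x$ on $\Gamma$ and a $1$-form of class $u$. The form equals $j$ on a part of $e$ of length $z_{e,j}$, with the smaller value first. We call the point where the value changes a \emph{bend}.

For numerical polarisations the next lemma is due to Abreu and Pacini \cite{APa}.

\begin{lemma}\label{lem:fan}
The relative interiors of the cones $C_w$ form a locally finite partition of $\R^E_{>0}\times H$.
\end{lemma}

\begin{proof}
The averages of the $1$-form over the edges form a real flow within distance $1$ of $w$. This flow is determined, continuously in $x$, by $u$ and its divergence, and the divergence is bounded. This gives local finiteness. By (S2), every face of $C_w$ that meets $\R^E_{>0}\times H$ is of the form $C_{w'}$. So it suffices to consider rational points $(x,u)$, and after scaling, integral ones.

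Take a smoothing over $\mathbb C[[t]]$ of a curve with dual graph $\Gamma$, in which the node $e$ has thickness $x_e$. The dual graph of its regular model is $\Gamma$ cut into unit segments. On it choose an integer flow $k$ of class $u$, and choose a line bundle $M$ on the regular model of multidegree $\D_\Gamma+\partial k$. The integer flows of class $u$ correspond bijectively to the twists of $M$ by components of the special fibre. A flow comes from a slope function exactly when its twist has degree $0$ on the components of each exceptional chain, except for degree $1$ on at most one of them. Pushforward to the stable model is a type-preserving bijection from such twists to the flat torsion free extensions of the generic fibre of $M$; its inverse is pullback modulo torsion (see \cite{EP}). By the valuative criterion, exactly one of these extensions lies in $\J$.
\end{proof}

The cones of top dimension are those with $w=k-1_O$, where $(T,O)$ is a corner and $k$ is an integer flow with $\D_\Gamma+\partial k=\dd_{T,O}$. Such a $w$ determines $T$, and it has one expression $k-1_O$ for each choice of $O$. The identity $B_{t+1}(z+1)-B_{t+1}(z)=(t+1)z^t$ shows that $\bch^{T,O}(k)$ depends only on $w$. We denote it by $\bch^w$.

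For $h\in O$ let $\gamma_h$ be the cycle in $T\cup\{h,\bar h\}$ that leaves $v(h)$ along $h$. We view it as a flow, so that $\lambda_h=\sum_e(\gamma_h)_ek_ex_e$. The coordinates of $C_{k-1_O}$ are the $z_{e,k_e}$ for $e\in E$, together with the distances from $v(h)$ to the bends,
\begin{equation}\label{eq:z}
z_h=\lambda_h-u(\gamma_h),\qquad h\in O.
\end{equation}

\subsection{The Chern character on a resolution}

For $u=0$, the $1$-form given by Lemma~\ref{lem:fan} is the differential of a piecewise linear function $\alpha$ on the metric graph, which we normalise by $\alpha(v_1)=0$. If $(x,0)\in C_{k-1_O}$, its values at the vertices are the $\alpha_v$ of \eqref{eq:alpha}. The slopes of $\alpha$ are bounded by the degree of the positive part of its divisor. Hence only finitely many of the cones
\[
\tau_w=\{x:(x,0)\in C_w\}
\]
meet $\R^E_{>0}$. By (S3) and Lemma~\ref{lem:fan}, they and their faces form a subdivision, and $\alpha$ is compatible with contractions. This is the construction of \cite{APb,HMPPS}. Let $\Sigma$ be a refinement for which the boundary $\bigcup_\rho D_\rho$ of $X$ has simple normal crossings.

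\begin{prop}\label{prop:GRR}
The section $\s$ extends to a morphism $\widetilde\s\colon X\to\J$, and
\[
\widetilde\s^*\ch(R^\bullet\widetilde\pi_*\mathscr L)=\Psi(\bch).
\]
Here $\bch$ is, in each degree, a system that equals $\bch^w$ on $\tau_w\cap\R^E_{>0}$ for every top-dimensional $C_w$.
\end{prop}

\begin{proof}
\emph{Step 1: a smooth model.} Inserting vertices at the bends defines a quasistable curve over $X$, and $\alpha$ defines a line bundle $\mathscr O(\D+\alpha)$ on it, of degree $1$ on the exceptional components. By \cite{EP}, its derived pushforward to the stable model is a flat family of torsion free sheaves. These have stable type by construction, so they define $\widetilde\s$. The family is the pullback of $\mathscr L$ because $\alpha(v_1)=0$.

Replace $X$ by its square root stack along all the $D_\rho$. This changes neither the Chow ring nor $\Psi$, if the coordinates $x_\rho$ are halved. Every edge of the quasistable graph now has length $2\sum n_\rho x_\rho$ with integers $n_\rho\geq0$. Order the divisors $D_\rho$. Cut each edge at its midpoint, and cut each half, starting from its outer end and following the order, into $n_\rho$ \emph{segments} of length $x_\rho$. This is compatible with face maps, and it gives a semistable model $\pi\colon Y\to X$ with $Y$ smooth. We may compute the derived pushforward on $Y$.

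The subdivided graph over a ray $\rho$ is bipartite, compatibly with its automorphisms. So the components $Z$ of $\pi^{-1}(D_\rho)$ are smooth. Each $Z$ corresponds to a function on the metric graphs, equal to $x_\rho$ at the vertices lying in $Z$, zero at the other vertices, and affine on segments. The function $\alpha$ is an integer combination of these.

\emph{Step 2: pushing forward.} Let $\theta=\ee^\D\widetilde K/(\ee^{\widetilde K}-1)$. Since $K\sigma_p=0$ and the sections are disjoint,
\[
\theta-1=\sum_{t\geq0}\frac{1}{(t+1)!}\Bigl(B_{t+1}(\ell)K^{t+1}+\sum_pB_{t+1}(\ell-d_p)(-\sigma_p)^{t+1}\Bigr).
\]
This class vanishes on nodes and on exceptional components. Its pushforward from the component of a vertex $v\in V$ is
\[
\theta_v=\sum_{t\geq0}\frac1{(t+1)!}\Bigl(B_{t+1}(\ell)\kappa_{t,v}-\sum_{p\text{ at }v}B_{t+1}(\ell-d_p)\psi_p^t\Bigr).
\]
Let $f$ be a polynomial in the $Z$'s. On an edge $e=\{h,\bar h\}$ of $\Gamma$ let $s$ be the distance from $v(h)$. On each segment $[a,a']$ of $e$, the function $f$ is a polynomial $f(s)$. We claim that
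\begin{equation}\label{eq:push}
\pi_*(f\theta)=\Psi\Biggl(\sum_{v\in V}f(v)\theta_v+\sum_{[a,a']}\Bigl(\frac{f(s)-f(a)}{s-a}+\frac{f(s)-f(a')}{a'-s}\Bigr)\Big|_{s=x_e/2-\eta_h}\Biggr).
\end{equation}
The term of a segment is independent of the choice of $h$ and vanishes when $a=a'$, so the argument of $\Psi$ is a system.

By Lemma~\ref{lem:ring}, both sides of \eqref{eq:push} are linear over the polynomials in the $x_\rho$. We have $Z^2=x_\rho Z-\sum_{Z'}ZZ'$, where $Z'$ runs over the other components over $D_\rho$. So two cases suffice.

First let $f=Z_1\cdots Z_n$, with the $Z_i$ over distinct divisors and $n\geq0$. Then $f$ is the class of a union of components over strata of codimension $n$. So $\pi_*f=0$, and $\pi_*(f\theta)$ is the sum of the corresponding classes $\theta_v$ on these strata. The function $f$ is affine on every segment, so the right hand side is the same.

Next let $f=ZZ'f_1$, with $Z\neq Z'$ over the same $D_\rho$. Then $f$ vanishes except on the segments joining $Z$ to $Z'$. There $f=(s-a)(a'-s)f_1(s)$, so such a segment contributes $x_\rho f_1(x_e/2-\eta_h)$. On the other side, $Z\cap Z'$ is the union of the corresponding nodes, which are sections of $\pi$ over $X_\rho$. Along such a node, $f_1$ is a polynomial in $s$ and in piecewise linear functions on the star of $\rho$. The function $s$ comes from the stable curve, where its line bundle along the node is the tangent line to the branch $h$. Its class is thus $-\psi_h=\Psi_\rho(x_e/2-\eta_h)$. Now \eqref{eq:push} follows from Lemma~\ref{lem:ring}.

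\emph{Step 3: Grothendieck--Riemann--Roch.} The residue sequences on $Y$ and $X$ show that the Todd class of $\pi$ is $\nu\widetilde K/(\ee^{\widetilde K}-1)$, where
\[
\nu=\prod_Z\frac{Z}{1-\ee^{-Z}}\prod_\rho\frac{1-\ee^{-x_\rho}}{x_\rho}.
\]
So the Chern character is \eqref{eq:push} for $f=\ee^\alpha\nu$. At vertices $\nu=1$. On a segment,
\[
\nu\Bigl(\frac1{s-a}+\frac1{a'-s}\Bigr)=\frac1{1-\ee^{a-s}}-\frac1{1-\ee^{a'-s}}.
\]
Hence a segment on which $\alpha$ has slope $j$ contributes $G(a,j)-G(a',j)$, where
\[
G(a,j)=\ee^{\alpha(a)}\Bigl(\frac{\ee^{j(s-a)}}{1-\ee^{a-s}}-\frac1{s-a}\Bigr)=-\ee^{\alpha(a)}\sum_{t\geq0}\frac{B_{t+1}(-j)}{(t+1)!}(a-s)^t.
\]
Note that $G(a,j)-G(a,j-1)=\ee^{\alpha(a)+j(s-a)}$ has the same value at both ends of the segment. So the contribution is also $G(a,j-1)-G(a',j-1)$.

Let $(x,0)\in C_{k-1_O}$ and take $h=h_e$. The slopes on $e$ lie in $\{k_h-1,k_h\}$, so the sum over $e$ telescopes to
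\[
G(0,k_h-1)-G(x_e,k_h-1)=G(0,k_h)-\ee^{\alpha_{v(h)}+k_hs}-G(x_e,k_h-1).
\]
Now put $s=-\psi_h$ and $x_e-s=-\psi_{\bar h}$, and use $B_{t+1}(1-z)=(-1)^{t+1}B_{t+1}(z)$. We obtain the terms of \eqref{eq:ch} attached to $h$, $e$ and $\bar h$.
\end{proof}

From now on $f=\Phi(\bch)$. Since $X$ maps birationally onto the closure of the image of $\s$, we have $\s^*\Phi=q_*\Psi(f)$. By Lemma~\ref{lem:brion}, the formula of Theorem~\ref{thm:main} is reduced to the identity
\begin{equation}\label{eq:goal}
(q_*f)_\Gamma=F_\Gamma(0)
\end{equation}
for each graph $\Gamma$.

\subsection{From cones to flows}

Regard the $k_e$ as variables. For an edge $e$ with positive half-edge $h$, write $\nabla_e\alpha=\alpha_{v(\bar h)}-\alpha_{v(h)}$. At a corner $(T,O)$, set $\zeta_e=\lambda_{\bar h}$ if $\bar h\in O$, and $\zeta_e=0$ otherwise. If $G$ is a polynomial in the $\alpha_v$, the $\zeta_e$ and the components of $\bch$, with coefficients in $\mathcal S_\Gamma[x,k]$, put
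\[
\int_\dd G=\sum_{(T,O):\ \dd_{T,O}=\dd}\frac{G^{T,O}(k)}{\prod_{h\in O}\lambda_h}.
\]
This is zero for all but finitely many $\dd\in\Z^V$.

\begin{lemma}\label{lem:poles}
The sum $\int_\dd G$ lies in $\mathcal S_\Gamma[x,k]$.
\end{lemma}

\begin{proof}
Fix an integer flow $k^0$ with $\D_\Gamma+\partial k^0=\dd$. The corners in the sum correspond to the top-dimensional cones containing $C_{k^0}$. Let $(T,O)$ be one of them and let $h\in O$. By Lemma~\ref{lem:fan}, the facet $z_h=0$ lies in exactly one other top-dimensional cone. Its corner $(T',O')$ satisfies $O'\setminus h'=O\setminus h$ for some $h'$. The two cones lie on opposite sides of the facet, so \eqref{eq:z} gives $\gamma_{h'}=-\gamma_h$. Thus the two denominators contain opposite factors $\pm\lambda_h$.

Modulo $\lambda_h$, the last equation of \eqref{eq:alpha} holds on all of $T\cup\{h,\bar h\}=T'\cup\{h',\bar h'\}$. So the values of all the $\alpha_v$, $\lambda_i$, $\zeta_e$ and $\bch$ at the two corners are congruent modulo $\lambda_h$, and this factor cancels in the sum of the two terms. The forms $\lambda_h$ of distinct cycles are coprime, and the terms involving a given cycle are paired off in this way. So no pole remains.
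\end{proof}

Let $U$ be a spanning tree. For $e\notin U$, let $\gamma_{U,e}\in\Z^E$ be the cycle in $U\cup e$ with value $1$ on $e$. Given $\dd$, let $k^U$ be the flow supported on $U$ with $\partial k^U=\dd-\D_\Gamma$. For a partition $E=U\sqcup I\sqcup J$, define the polynomial
\[
P_{\dd,I,J}(k)=\int_\dd\Phi(\bch)\prod_{e\in I}\zeta_e\prod_{e\in J}\nabla_e\alpha .
\]

\begin{prop}\label{prop:trees}
The following function of $y=(y_e)_{e\in E}$ is regular at $y=0$, with value $(q_*f)_\Gamma$:
\begin{equation}\label{eq:trees}
\sum_\dd\ \sum_{E=U\sqcup I\sqcup J}P_{\dd,I,J}\Bigl(\frac{\partial}{\partial y}\Bigr)\frac{\ee^{y\cdot k^U}}{\prod_{e\in J}(\ee^{-y\cdot\gamma_{U,e}}-1)}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: displacement.} As in the fan displacement rule of Fulton and Sturmfels \cite{FS}, we move the slice $u=0$. Choose a rational $u_0\in H$ that is nonzero on every cycle of $\Gamma$, and let $\epsilon_{U,e}$ be the sign of $u_0(\gamma_{U,e})$. For top-dimensional $C_w$ let $Q_w=\{x:(x,u_0)\in C_w\}$. If $Q_w$ is nonempty, its recession cone is $\tau_w$.

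The full-dimensional cones $\tau_w$ with $Q_w\neq\emptyset$ dissect $\R^E_{\geq0}$. Indeed, for $x\in\R^E_{>0}$, local finiteness gives one $C_w$ containing $(x,\varepsilon u_0)$ for a sequence of positive $\varepsilon\to0$. So these cones cover. If $x$ is interior to two of them, a large multiple of $x$ is interior to both polyhedra $Q_w$. No coordinate of $C_w$ vanishes identically on the slice $u=u_0$, so this contradicts Lemma~\ref{lem:fan}.

In the coordinates $z$, the polyhedron $Q_w$ is given by $z\geq0$ and $\sum jz_{e,j}[e]=u_0$. By the choice of $u_0$, each vertex has exactly $b$ nonzero coordinates. They are the $z_{e,j_e}$ for $e$ outside a spanning tree $U$, with $\epsilon_{U,e}j_e>0$, and every such choice of coordinates of $C_w$ gives a vertex. The remaining $|E|$ coordinates cut out the tangent cone. Their determinant as linear forms in $x$ is $\pm\prod j_e$, because complementary minors of a unimodular matrix and of its inverse agree up to sign. The normal cones at the vertices dissect $\tau_w^\vee$. Therefore
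\[
\mult(\tau_w)=\frac{\Xi}{\prod z_{e,j}}\Big|_{u=0},\qquad \Xi=\sum_U\prod_{e\notin U}\sum_j\max(\epsilon_{U,e}j,0)\,z_{e,j},
\]
where $z_{e,j}$ runs over the coordinates of $C_w$. The fraction is regular at a general point of $u=0$, and it is identically zero if $Q_w$ is empty.

\emph{Step 2: regrouping.} Expand $\prod_ex_e=\prod_e\sum_jz_{e,j}$. On $C_w$ the terms are the products $\prod_ez_{e,k_e}$, one for each expression $w=k-1_O$. Hence
\[
(q_*f)_\Gamma=\sum_{k\in\Z^E}c(k),\qquad c(k)=\sum_{\dd_{T,O}=\D_\Gamma+\partial k}\Phi(\bch^{T,O}(k))\,\frac{\Xi}{\prod_{h\in O}z_h}\Big|_{u=0},
\]
and only finitely many $c(k)$ are nonzero.

To evaluate $c(k)$, put $u=-\sum_ek'_ex_e[e]$ and let the general real flow $k'$ tend to $0$. By \eqref{eq:z}, we have $z_h=\lambda_h$ and $\sum_jjz_{e,j}=\nabla_e\alpha-k'_ex_e$, with $\lambda_h$ and $\alpha$ evaluated at $k+k'$. The indices $j$ that occur on $e$ differ from $k_e$ by at most $1$. So
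\[
\sum_j\max(\epsilon j,0)z_{e,j}=\chi_\epsilon(k_e)(\nabla_e\alpha-k'_ex_e)+\delta_{k_e,0}\,\zeta_e,
\]
where $\chi_+$ is the indicator function of the positive integers and $\chi_-=\chi_+-1$. Each fraction has a limit, so we may also evaluate $\bch$ at $k+k'$. By Lemma~\ref{lem:poles}, the terms with a factor $k'_ex_e$ disappear in the limit. With $\dd=\D_\Gamma+\partial k$, we obtain
\begin{equation}\label{eq:ck}
c(k)=\sum_{E=U\sqcup I\sqcup J}P_{\dd,I,J}(k)\prod_{e\in I}\delta_{k_e,0}\prod_{e\in J}\chi_{\epsilon_{U,e}}(k_e).
\end{equation}

\emph{Step 3: summation.} We use Lawrence's summation of formal series (see \cite{Bar}). A formal series $\sum_{k\in\Z^E}c_k\ee^{y\cdot k}$ that becomes a Laurent polynomial in the $\ee^{y_e}$ after multiplication by a nonzero Laurent polynomial has a well-defined sum, which is a rational function of the $\ee^{y_e}$. This sum is linear and commutes with $\partial/\partial y$.

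The integer flows with $\partial k=\dd-\D_\Gamma$ are the flows $k^U+\sum_{e\notin U}k_e\gamma_{U,e}$, with the $k_e\in\Z$ arbitrary. For either sign $\epsilon$, the series $\sum_j\chi_\epsilon(j)\ee^{jz}$ has sum $1/(\ee^{-z}-1)$. So by \eqref{eq:ck}, the function \eqref{eq:trees} equals the finite sum $\sum_kc(k)\ee^{y\cdot k}$.
\end{proof}

\subsection{From flows to weightings}

The next lemma is a version of Zagier's spanning tree formula \cite[Theorem~3]{Pix} that also records the vector $m$.

\begin{lemma}\label{lem:zagier}
Let $c\in\Z^V$ have sum zero, and let $I\subset E$ be such that $\Gamma\setminus I$ is connected. Consider
\[
\mathcal G_I=\sum_k\ee^{y\cdot k+\beta\cdot m},
\]
summed over $k\in\{1,\ldots,N\}^E$ with $k_e=N$ on $I$ and $\partial k=c+Nm$ for some $m\in\Z^V$. For $N>\sum_v|c_v|$, each Taylor coefficient of $\mathcal G_I$ in $(y,\beta)$ is a polynomial in $N$. At $N=0$, the terms of degree less than $b-|I|$ in $\beta$ vanish, and the part of degree $b-|I|$ is
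\[
\sum_{U,J:\ E=U\sqcup I\sqcup J}\ee^{y\cdot k^U}\prod_{e\in J}\frac{\nabla_e\beta}{\ee^{-y\cdot\gamma_{U,e}}-1}.
\]
Here $k^U$ is the flow on the spanning tree $U$ with $\partial k^U=c$. The Taylor coefficients of this part are polynomials in $c$.
\end{lemma}

\begin{proof}
Choose general positive rational numbers $\varepsilon_e$ with sum less than $1$. For each $m$, we are summing over the lattice points of the polytope
\[
\partial k=c+Nm,\qquad k_e=N\ \ (e\in I),\qquad \varepsilon_e\leq k_e\leq N+\varepsilon_e\ \ (e\notin I).
\]
These polytopes are simple. Their vertices, for all $m$ together, are the points
\[
k^U+Nn+\sum_{e\in J}\varepsilon_e\gamma_{U,e},\qquad E=U\sqcup I\sqcup J,\quad n\in\{0,1\}^E,\quad m=\partial n.
\]
Here $n_e=1$ on $I$, and $n_e$ is arbitrary on $J$. On $U$ the inequalities force the value of $n_e$. This value depends neither on $n|_J$ nor on $N$, since $|k^U_e|<N$.

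The lattice points of the tangent cone are the points $k^U+Nn+\sum_{e\in J}j_e\gamma_{U,e}$, with $j_e\geq1$ if $n_e=0$ and $j_e\leq0$ if $n_e=1$. By Brion's theorem \cite{Bar}, the exponential sum over a rational polytope is the sum of the rational functions attached to the tangent cones at its vertices. Since $\beta\cdot\partial n=-\sum_en_e\nabla_e\beta$, this gives
\[
\mathcal G_I=\sum_{U,J}\ee^{y\cdot k^U}\prod_{e\in U\cup I}\ee^{n_e(Ny_e-\nabla_e\beta)}\prod_{e\in J}\frac{1-\ee^{Ny_e-\nabla_e\beta}}{\ee^{-y\cdot\gamma_{U,e}}-1}.
\]
All the assertions follow on taking homogeneous parts in $(y,\beta)$, because $|J|=b-|I|$ and $k^U$ is linear in $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All $k_e$ are nonzero in a weighting, so no denominator of $F_\Gamma(N)$ vanishes. Group the corners by $\dd=\dd_{T,O}$. The weightings and the vectors $m$ depend only on $\dd$, and $\Lambda=m\cdot\alpha+\sum_{k_e=N}\zeta_e$. Thus
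\begin{equation}\label{eq:F}
F_\Gamma(N)=\sum_\dd\sum_k\int_\dd\frac{\Lambda^b}{b!}\Phi(\bch),
\end{equation}
which lies in $\mathcal S_\Gamma[x]$ by Lemma~\ref{lem:poles}. The factor $\Lambda^b/b!$ is the part of degree $b$ in $(\alpha,\zeta)$ of
\begin{equation}\label{eq:expand}
\sum_{I\subset\{e:\,k_e=N\}}\ee^{m\cdot\alpha}\prod_{e\in I}(\ee^{\zeta_e}-1).
\end{equation}
The term of $I$ vanishes at $(T,O)$ unless $I\cap T=\emptyset$, so we may assume that $\Gamma\setminus I$ is connected.

Take a monomial $\alpha^\mu\zeta^{\mu'}$ of degree $b$, where $\mu'$ has support $I$. By Lemma~\ref{lem:poles}, $P(k)=\int_\dd\alpha^\mu\zeta^{\mu'}\Phi(\bch)/\mu'!$ is a polynomial. The contribution of this monomial to \eqref{eq:F} is the coefficient of $\beta^\mu$ in $P(\partial/\partial y)\mathcal G_I|_{y=0}$, for $c=\dd-\D_\Gamma$. By Lemma~\ref{lem:zagier} it is polynomial in $N$ for large $N$.

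We have $|\mu|\leq b-|I|$, with equality exactly when $\zeta^{\mu'}=\prod_{e\in I}\zeta_e$. By the same lemma only these monomials survive at $N=0$, and their contributions add up to the value of \eqref{eq:trees} at $y=0$. Proposition~\ref{prop:trees} now gives \eqref{eq:goal}.
\end{proof}

\subsection{Polynomiality}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We first separate the spanning trees. Consider fractions with numerator in $\mathcal S_\Gamma[x^{\pm1},k,\ell,d_p]$ and denominator a product of forms $\sum_e\gamma_e(k_e+n_e)x_e$, with $\gamma$ a cycle and $n\in\Z^E$. Order the edges, and let $\Pi$ take the polynomial part in each variable $k_e$ in turn, by Euclidean division. The leading coefficients of the forms are the units $\pm x_e$. So $\Pi$ takes values in $\mathcal S_\Gamma[x^{\pm1},k,\ell,d_p]$ and does not increase the total degree in $(k,\ell,d_p)$. It is linear, fixes polynomials and commutes with integer translations of $k$.

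In each summand of $F_\Gamma(N)$, hold $m$ and the set $\{e:k_e=N\}$ fixed, regard $k$ as a variable, apply $\Pi$, and evaluate at the given weighting. By \eqref{eq:F} and Lemma~\ref{lem:poles}, the total does not change. Let $F_T(N)$ be the sum of the new terms with spanning tree $T$, so that $F_\Gamma=\sum_TF_T$.

The sum $F_T(N)$ depends on $\J$ only through $\dd_T$. By \eqref{eq:dT} it is therefore defined for arbitrary integers $\ell,d_p,a_{\mathsf V}$. Let $M\geq1$ be an integer bounding their absolute values. Expand by \eqref{eq:expand} and apply Lemma~\ref{lem:zagier} to each corner $(T,O)$. This shows that $F_T(N)$ is polynomial in $N$ for $N\geq CM$, where the integer $C\geq1$ depends only on $\Gamma$. It also shows that $F_T(0)$ is a polynomial in $\ell,d_p,a_{\mathsf V}$, since only terms of degree at most $b-|I|$ in $\beta$ are used. We define $Q_\Phi$ by inserting $\sum_TF_T(0)$ in Theorem~\ref{thm:main}.

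To bound the degree, group the terms of $F_T(N)$ by $w=k-1_O$. The vector $m$, the forms $\alpha_v$ and the series $\bch$ depend only on $w$. For $e\notin T$ with positive half-edge $h$, we have $0\leq w_h\leq N$. If $w_h\in\{0,N\}$, only one half-edge of $e$ can lie in $O$. If $0<w_h<N$, both can, and neither contributes to $\Lambda$. The two choices then give the factor
\[
\frac1{(w_h+1)x_e-\nabla_e\alpha}+\frac1{\nabla_e\alpha-w_hx_e}=\frac{x_e}{\bigl((w_h+1)x_e-\nabla_e\alpha\bigr)\bigl(\nabla_e\alpha-w_hx_e\bigr)},
\]
which has degree $-2$.

Suppose that exactly $i$ edges outside $T$ have $0<w_h<N$. By \eqref{eq:ch}, the part $\bch_t$ has degree at most $t+1$ in $(w,\ell,d_p)$. So the group has degree at most $W+b-2i-(b-i)=W-i$, before and after applying $\Pi$. There are $O(N^i)$ such groups, because the values of $w$ outside $T$ determine those on $T$. For $N\geq CM$ the vector $m$ is bounded. Hence every coefficient of $F_T(N)$ is $O(N^W)$, uniformly in the parameters. In particular $F_T$ has degree at most $W$ in $N$, and
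\[
F_T(0)=\sum_{j=1}^{W+1}(-1)^{j-1}\binom{W+1}{j}F_T(jCM)=O(M^W).
\]
A polynomial with this growth on the integer lattice has degree at most $W$.
\end{proof}

\begin{example}
Let $\Gamma$ have one edge, oriented from $v_1$ to a vertex $v_2$ of genus $g_2$. Then $F_\Gamma(0)=\Phi(\bch(k))$, where $k=a_\Gamma-\D_\Gamma(v_1)$ and $\alpha_{v_2}=kx_e$. For $\Phi=\ch_1$ the coefficient of $x_e$ is
\[
\frac1{12}+\frac k2\Bigl((2g_2-1)(2\ell-1)+2\sum_{p\text{ at }v_2}d_p-k\Bigr).
\]
This agrees with the boundary coefficient in \cite[Example~3.3]{PRvZ}.
\end{example}

\begin{example}\label{ex:banana}
The first graph over which $\s$ can fail to be regular has two vertices joined by two edges. Orient both edges from $v_1$ to $v_2$, let $g_2$ be the genus of $v_2$, and put
\[
n=a_\Gamma+1-\D_\Gamma(v_1),\qquad \chi=d-a_\Gamma-g_2.
\]
Let $f^\pm(k,\alpha)$ be the value of $\Phi$ on \eqref{eq:ch} with $\alpha_{v_2}=\alpha$ and with both $h_e$ positive, respectively negative. Let $f^\pm[k]$ be its divided difference at $\alpha=k_1x_1$ and $\alpha=k_2x_2$. For $n\geq2$, Theorem~\ref{thm:main} simplifies to
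\[
F_\Gamma(0)=f^-\bigl((0,n-1),0\bigr)+x_2\sum_{j=1}^{n-1}j\bigl(f^-[n-1-j,j]-f^+[n-j,j]\bigr).
\]

Now let $\Phi$ have codimension $2$. Let $\D'$ be the twist of $\D$ by vertical divisors disjoint from $\sigma_1$ that is stable on curves with one node. Then
\[
\s^*\Phi=\Phi\bigl(\ch R^\bullet\pi_*\mathscr O(\D')\bigr)+\sum_\Gamma c_\Gamma(\Phi)\,\delta_\Gamma,
\]
where $\Gamma$ runs over the graphs of the above shape and $\delta_\Gamma=\xi_{\Gamma*}1/|\Aut\Gamma|$. Comparing coefficients of $x_1x_2$ gives
\begin{align*}
c_\Gamma(\ch_2)&=-\tfrac1{12}n(n-1)(3\chi+n-2),\\
c_\Gamma(\ch_1^2)&=-\tfrac1{12}n(n-1)\bigl(6\chi^2+4\chi(n-2)+(n-1)(n-2)\bigr).
\end{align*}
By polynomiality these hold for all $n$. Their degrees are $3$ and $4$, as in Theorem~\ref{thm:poly}.

For an independent check take $\M_{1,2}$ with $\D=n(\sigma_2-\sigma_1)$, and take the $\J$ that contains the trivial bundle and has $a_\Gamma=-1$. Then $\chi=1$, and $\Theta=-\ch_1$ is the zero section. We have $\Theta^2=-\delta_{\rm irr}\Theta/12$ and $\s^*\Theta=n^2\psi_1-\delta_{\rm irr}/12$. So $\s^*(\Theta^2)$ has degree $-n^2/24$, while $(\s^*\Theta)^2$ has degree $(n^4-2n^2)/24$. The difference is $-(n^4-n^2)/24$. This equals $c_\Gamma(\ch_1^2)\deg\delta_\Gamma$, since $\deg\delta_\Gamma=1/2$.
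\end{example}

\section{Pullback of Brill--Noether classes}\label{sec:BN}

\subsection{The formula}

Let $r\geq0$ and $d<g+r$, and put $\rho=g-(r+1)(g-d+r)$. The universal Brill--Noether class of \cite{PRvZ} is the Thom--Porteous class $\mathsf w^r_d=\Phi^r_d(\ch R^\bullet\widetilde\pi_*\mathscr L)\in A^{g-\rho}(\J)$, where
\[
\Phi^r_d=\det\bigl(c_{g-d+r+j-i}\bigr)_{1\leq i,j\leq r+1},\qquad \sum_tc_t=\exp\Bigl(\sum_{t\geq1}(-1)^t(t-1)!\ch_t\Bigr).
\]
It does not depend on the normalisation of $\mathscr L$. Write $\mathsf Z^r_{\ell,d_P}(\J)=\s^*\mathsf w^r_d$. For $\J=\J_{g,P}(\phi)$ this is the class $\mathsf Z^r_{\ell,d_P}(\phi)$ of \cite{PRvZ}. In that case the stability inequality shows that
\[
a_{\mathsf V}\ \text{ is the integer nearest to }\ \phi(\mathsf V)_{v_1}-\tfrac12\bigl(|E(\mathsf V)|-1\bigr).
\]
Together with \eqref{eq:dT}, this makes every term of Theorem~\ref{thm:main} explicit in $\phi$.

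\begin{corollary}\label{cor:BN}
For every fine compactified universal Jacobian $\J$, the class $\mathsf Z^r_{\ell,d_P}(\J)$ is given on all of $\mbgp$ by Theorem~\ref{thm:main} with $\Phi=\Phi^r_d$. For fixed $r$ and $d$, it is the value of one polynomial of degree at most $2(g-\rho)$ in $\ell$, the $d_p$ and the $a_{\mathsf V}$. In particular, its part of degree $2(g-\rho)$ in $(\ell,d_P)$ does not depend on $\J$.
\end{corollary}

\begin{proof}
A monomial of codimension $g-\rho$ in the $\ch_t$ has weight at most $2(g-\rho)$. Apply Theorems~\ref{thm:main} and~\ref{thm:poly}.
\end{proof}

The corollary also computes the differences $\mathsf Z^r_{\ell,d_P}(\phi)-\mathsf Z^r_{\ell',d'_P}(\phi')$ asked for in \cite[Section~5.2]{PRvZ}, with no condition on the two sections.

\begin{remark}
The degree bound is attained when $\rho\geq0$ and $|P|\geq g\geq2$. Fix $\J$, and move $d_P$ in a direction $d'_P$ with sum zero and no zero entry. Restrict to the fibre of $\mbgp\to\M_g$ over a smooth curve $C$, along which $\s$ is regular. The only monomial of $\Phi^r_d$ of weight $2(g-\rho)$ is $(-\ch_1)^{g-\rho}$, with coefficient $\prod_{i=0}^ri!/(g-d+r+i)!$. The quadratic part of $-\s^*\ch_1$ is numerically the pullback of the theta divisor under the map $(y_p)_p\mapsto\mathscr O_C(\sum d'_py_p)$ to the Jacobian of $C$. This map is surjective, so the $(g-\rho)$-th power of that class is nonzero.
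\end{remark}

\subsection{Relation to the double ramification cycle}

Let $r=d=0$, and let $\phi$ be such that line bundles of multidegree zero are stable. Then $\mathsf Z^0_{\ell,d_P}(\phi)$ is the twisted double ramification cycle \cite{HKP}. Theorem~\ref{thm:main} with $\Phi=c_g$ therefore extends the Chern class formula for this cycle in \cite[Section~4.3]{PRvZ} from the regular locus of $\s$ to $\mbgp$. In this case Theorem~\ref{thm:poly} recovers the known polynomiality of the cycle, of degree at most $2g$ \cite{Pix,Spe}, without using Pixton's formula.

\section{Open problems}

\subsection{Comparison with Pixton's relations}
Equating our expression for the double ramification cycle with that of \cite{JPPZ} gives tautological relations in codimension $g$ on $\mbgp$. Whether relations of this kind follow from Pixton's relations was asked in \cite{PRvZ}. We do not answer that question here.

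\subsection{Several sections}
Lemma~\ref{lem:brion} and Proposition~\ref{prop:GRR} apply to a product of pullbacks along several sections, formed on a common resolution. The proof of Proposition~\ref{prop:trees} does not, since it uses that the cones $C_w$ are unimodular. It would be interesting to have a formula for such products that involves no subdivision.

\end{document}
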